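\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\im}{{\rm Im}\,}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Media without complex transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We construct a refractive index for which all interior transmission eigenvalues are real, in every dimension $d\ge2$. We also determine all smooth radial indices with non-zero contrast on the boundary that have only finitely many non-real eigenvalues.

\section{Introduction and statement of results}

Let $\Omega$ be the unit ball of ${\bf R}^d$, $d\ge2$, let $\Gamma=\partial\Omega$, and let $n=n(r)$ be a positive Lipschitz function of the distance $r\in[0,1]$ to the centre. The transmission eigenvalues are the numbers $\lambda\in{\bf C}\setminus\{0\}$ for which the system
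\begin{equation}\label{itp}
\left\{
\begin{array}{lll}
(\Delta+\lambda)u_1=0&\mbox{in}&\Omega,\\
(\Delta+\lambda n)u_2=0&\mbox{in}&\Omega,\\
u_1=u_2,\quad\partial_ru_1=\partial_ru_2&\mbox{on}&\Gamma,
\end{array}\right.
\end{equation}
has a non-zero solution in $H^2(\Omega)\times H^2(\Omega)$. We count each of them with the dimension of the space of solutions. Throughout we assume
\begin{equation}\label{contrast}
n(1)\neq1.
\end{equation}
For smooth media with non-zero contrast on the boundary, Vodev \cite{V1} obtained parabolic eigenvalue-free regions. He later confined the large eigenvalues to a strip $|\im\sqrt\lambda|\le C$, see \cite{V2}. The problem is not self-adjoint, and it has long been asked whether a general non-absorbing medium has non-real eigenvalues at all (see \cite{CH}). Our main result shows that it need not: the eigenvalue-free region can be all of ${\bf C}\setminus[0,\infty)$.

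\begin{Theorem}\label{T1}
There is $\varepsilon_0\in(0,1)$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and
\begin{equation}\label{lip}
n(r)=\left\{\begin{array}{ll}
1,&0\le r\le\varepsilon,\\
\varepsilon^{-2}r^2,&\varepsilon\le r\le\sqrt\varepsilon,\\
\varepsilon^2r^{-6},&\sqrt\varepsilon\le r\le1,
\end{array}\right.
\end{equation}
then, in every dimension $d\ge2$, all transmission eigenvalues are real and positive.
\end{Theorem}

\noindent
{\bf Remark 1.} The theorem concerns the whole spectrum of (\ref{itp}), with all angular momenta included. The index (\ref{lip}) is Lipschitz, bounded below by $\varepsilon^2$, and analytic near $\Gamma$, where $n(1)=\varepsilon^2$.

\medskip
For smooth radial indices we can give a complete description. Given $a>1$, let $\vartheta\in(0,\pi/2)$ be the root of
\begin{equation}\label{theta}
\vartheta+\cot\vartheta=\pi a/2,
\end{equation}
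and define a function $n_a$ in terms of a parameter $0\le\tau<\tan\vartheta$ by
\begin{equation}\label{na}
\log\frac1r=\frac2{\pi a}\int_0^\tau\frac{1+s\arctan s}{\tan^2\vartheta-s^2}\,ds,\qquad
r^2n_a(r)=\sin^2\vartheta-\tau^2\cos^2\vartheta.
\end{equation}
We will see that $n_a$ is real analytic on $\overline\Omega$ and that $0<n_a<4/a^2$.

\begin{Theorem}\label{T2}
Let $n\in C^\infty(\overline\Omega)$ be radial and positive, and assume (\ref{contrast}). If $n=n_{2m+1}$, where $m\ge1$ is an integer and $m(d-1)$ is even, then all but finitely many transmission eigenvalues are real and positive. In every other case there is $c>0$ such that, for all large $R$,
\begin{equation}\label{lower}
\#\{\mbox{transmission eigenvalues }\lambda:\ |\lambda|\le R^2,\ |\im\sqrt\lambda|\ge c\}\ge cR^d.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{T3}
For every integer $m\ge1$ there is $d_m$ such that, if $d\ge d_m$ and $m(d-1)$ is even, all transmission eigenvalues of the index $n_{2m+1}$ are real and positive.
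\end{Theorem}

\noindent
{\bf Remark 2.} Thus the analytic index $n_5$, whose contrast has one sign, has finitely many non-real eigenvalues in every dimension and none in high dimensions. On the other hand, every smooth radial index with $n(1)>1$ satisfies (\ref{lower}), so a strip of positive width cannot be avoided for such an index. The contrast of (\ref{lip}) changes sign inside $\Omega$. We do not decide whether, for $d=2,3$, the non-real eigenvalues can be absent altogether when the contrast has one sign.

\medskip\noindent
{\bf Remark 3.} Let $\tau_1,\tau_2$ be the Weyl constants of the two media. For smooth $n$ the number of all eigenvalues in $|\lambda|\le R^2$, with algebraic multiplicities, is asymptotic to $(\tau_1+\tau_2)R^d$ by \cite{PV}. The number of real ones is at least $|\tau_1-\tau_2|R^d+o(R^d)$ by \cite{LV}, and this bound is attained for a constant index in a ball \cite{PS}. For the exceptional media of Theorem \ref{T2} the real eigenvalues account for the full Weyl term $(\tau_1+\tau_2)R^d$.

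\medskip
Non-real eigenvalues of radial media were found under various hypotheses in \cite{CCG}, \cite{LC}, \cite{CLM}, \cite{CL}, chiefly by studying the radial eigenfunctions. See \cite{CV} for a recent survey. The results closest to ours are one-dimensional. On an interval with a Dirichlet condition at one end, which corresponds to the radial eigenfunctions in ${\bf R}^3$, a constant index has only real eigenvalues exactly when $\sqrt n$ or $1/\sqrt n$ is an integer (see \cite{LC}, \cite{PS}, and also \cite{S}). This resonance between the two travel times is the starting point of our constructions. For a constant index it is destroyed by the higher angular momenta. To our knowledge, no medium with only real eigenvalues, or with only finitely many non-real ones, was known for (\ref{itp}) when $d\ge2$.

To prove the theorems we separate variables and compare the Pr\"ufer angles of the two media on $\Gamma$. In Section 2 we show that the spectrum is real provided the difference of these angles crosses a multiple of $\pi$ backwards once for each Dirichlet eigenvalue of the second medium. Section 3 contains estimates of the angles that are uniform in the angular momentum. We then have to keep the two media in resonance along all rays at once. For (\ref{lip}), treated in Section 4, this holds because $r^2n(r)$ is a rearrangement of $r^2$ with respect to the measure $dr/r$. The fact that such rearrangements preserve travel times is classical in seismology \cite{GM}. The indices $n_a$, treated in Section 5, come from the equally classical Abel inversion of travel times. In Section 6 we show that no other smooth radial index is resonant enough, which gives (\ref{lower}).

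\section{A criterion for the reality of the eigenvalues}

Put $x=\log r\le0$ and
$$w_1(x)=e^{2x},\qquad w_2(x)=e^{2x}n(e^x).$$
If $Y_l$ is a spherical harmonic of degree $l$, the function $r^{1-d/2}y(\log r)Y_l$ solves the $i$-th equation of (\ref{itp}) for $r>0$ exactly when
\begin{equation}\label{ode}
y''+Qy=0,\qquad Q=\lambda w-\nu^2,\qquad\nu=l+d/2-1,
\end{equation}
with $w=w_i$. Note that $\nu\in\{0,\frac12,1,\dots\}$. The solutions that are regular at the centre are the multiples of the solution $y_i(x,\lambda)$ such that $e^{-\nu x}(y_i,y_i')\to(1,\nu)$ as $x\to-\infty$. It is entire in $\lambda$ and real for real $\lambda$. Hence the transmission eigenvalues are the non-zero roots of the functions
\begin{equation}\label{D}
D_\nu(\lambda)=(y_1'y_2-y_1y_2')|_{x=0}=-\lambda\int_{-\infty}^0(w_1-w_2)y_1y_2\,dx,
\end{equation}
and each root contributes the dimension of the space of spherical harmonics of degree $l$. In this section $\nu$ is fixed.

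Given $\rho>0$, a {\it $\rho$-angle} of a real solution $y\not\equiv0$ of (\ref{ode}) is a continuous function $\theta$ such that $(\rho y,y')$ is a positive multiple of $(\sin\theta,\cos\theta)$. It satisfies
\begin{equation}\label{pruefer}
\theta'=\rho\cos^2\theta+\rho^{-1}Q\sin^2\theta.
\end{equation}
A change of $\rho$ acts on $\theta$ by an increasing map which fixes the multiples of $\pi/2$ and commutes with translation by $\pi$. For $y_i$ we take the angle lying in $(0,\pi)$ to the left of the first zero, and we denote its value at $x=0$ by $\varphi_i(\lambda)$. Inequalities between $\varphi_1$, $\varphi_2$ and their translates by multiples of $\pi$ do not depend on $\rho$, provided the same $\rho$ is used for both angles.

By Sturm's theory, the zeros of $\lambda\mapsto y_i(0,\lambda)$ are positive and simple, and their number in $(0,\lambda]$ is $N_i(\lambda)=\lfloor\varphi_i(\lambda)/\pi\rfloor$. Taking $\rho=1$, set $G=(\varphi_1-\varphi_2)/\pi$. Then $G$ is continuous, $G(0)=0$, and on the real axis $D_\nu$ is a positive multiple of $-\sin\pi G$. If $D_\nu\not\equiv0$, let $Z(\lambda)$ be the number of its zeros in $[0,\lambda]$, with multiplicities, and put
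$${\cal E}(\lambda)=Z(\lambda)-\lfloor G(\lambda)\rfloor,\qquad\lambda\ge0.$$
By the intermediate value theorem ${\cal E}$ is non-decreasing. Also ${\cal E}(0)\ge1$.

\begin{prop}\label{crit}
Suppose that for all $j\ge j_0$ there are integers $e_j$ and positive numbers $\lambda_j^-<\lambda_j^+<\lambda_{j+1}^-$, tending to infinity, such that
\begin{align}
\varphi_2&<\min\{\varphi_1-\pi e_j,\ \pi j\}&&\mbox{at}\quad\lambda_j^-,\label{Cm}\\
\varphi_1-\pi e_j&<\min\{\varphi_2,\ \pi(j+1)\}&&\mbox{at}\quad\lambda_j^+.\label{Cp}
\end{align}
Then $D_\nu$ has finitely many non-real zeros. It has none if ${\cal E}(\lambda_{j_0}^-)\ge2j_0-1$, and in particular if $j_0=1$.
\end{prop}

{\it Proof.} We have $G(\lambda_j^-)>e_j>G(\lambda_j^+)$. Hence $D_\nu\not\equiv0$, and ${\cal E}$ increases by at least 2 on $[\lambda_j^-,\lambda_j^+]$. With $q=\max\{0,2j_0-1-{\cal E}(\lambda_{j_0}^-)\}$ we get
$${\cal E}(\lambda_j^-)\ge2j-1-q,\qquad{\cal E}(\lambda_j^+)\ge2j+1-q.$$
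By (\ref{Cm}), $N_2\le j$ on $[0,\lambda_{j+1}^-]$. Since $\lfloor G\rfloor\ge N_1-N_2-1$, on $[\lambda_j^+,\lambda_{j+1}^-]$ we have
$$Z\ge2j-q+N_1-N_2\ge N_1+N_2-q.$$
On $[\lambda_j^-,\lambda_j^+]$ we have $Z\ge2j-1-q+e_j$, while $N_1\le e_j+j$ by (\ref{Cp}). Therefore
\begin{equation}\label{count}
Z(\lambda)\ge N_1(\lambda)+N_2(\lambda)-1-q\qquad\mbox{for all }\lambda\ge\lambda_{j_0}^-.
\end{equation}

We now bound the total number of zeros. Let $M_i=y_i'(0,\lambda)/y_i(0,\lambda)$, where $\lambda=Re^{i\theta}$, $R\ge1$, $0<\theta<2\pi$. Integrating by parts with $y=y_i/y_i(0,\lambda)$ gives
\begin{equation}\label{green}
M_i=I_1-\lambda I_2,\qquad I_1=\int_{-\infty}^0(|y'|^2+\nu^2|y|^2)\,dx,\quad I_2=\int_{-\infty}^0w_i|y|^2dx.
\end{equation}
Hence $|M_i|\ge(I_1+RI_2)\sin(\theta/2)$. Likewise
$$M_i=\int_{-\infty}^0(y'\chi'+\nu^2y\chi-\lambda w_iy\chi)\,dx,\qquad\chi=\max\{0,1+R^{1/2}x\},$$
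so that $|M_i|^2\le CR^{1/2}(I_1+RI_2)$. It follows that $|M_i|\le CR^{1/2}/\sin(\theta/2)$. We apply Jensen's formula to $D_\nu=(M_1-M_2)y_1(0,\cdot)y_2(0,\cdot)$ and to $y_i(0,\cdot)$. If $N(s)$ is the number of all zeros of $D_\nu$ in $|\lambda|\le s$, we obtain
$$\int_1^R\big(N(s)-N_1(s)-N_2(s)\big)\frac{ds}s\le\frac12\log R+C.$$
In view of (\ref{count}), there are at most $q+\frac32$ non-real zeros. They come in conjugate pairs, so there are none when $q=0$.
\eproof

\begin{lemma}\label{neg}
If $w_1\not\equiv w_2$ and $W(x):=\int_x^0(w_1-w_2)\ge0$ for all $x\le0$, then $D_\nu(\lambda)>0$ for $\lambda<0$.
\end{lemma}

{\it Proof.} For $\lambda<0$ the function $f=y_1y_2$ is positive and $f'>0$. The integral in (\ref{D}) equals $W(-\infty)f(-\infty)+\int Wf'\,dx>0$.
\eproof

\section{Estimates of the angles}

From now on $\lambda=k^2$, $k>0$. For a given weight $w$ in (\ref{ode}) we introduce the action
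$$t(x)=\int_{-\infty}^x\sqrt{Q_+},\qquad Q_+=\max\{Q,0\}.$$
Where $Q>0$, let $\psi(x)$ be the $\rho$-angle of a real solution with $\rho=\sqrt{Q(x)}$. Then
\begin{equation}\label{psi}
\frac{d\psi}{dt}=1+g\sin2\psi,\qquad g=\frac{Q'}{4Q^{3/2}}.
\end{equation}
For $\mu\ge0$ put $\Theta_\mu(s)=\sqrt{s^2-\mu^2}-\mu\arccos(\mu/s)$ if $s>\mu$, and $\Theta_\mu(s)=0$ if $s\le\mu$. For $s>\mu$ we have
\begin{equation}\label{Th}
\Theta_\mu(s)=\int_0^{\sqrt{s^2-\mu^2}}\frac{v^2\,dv}{v^2+\mu^2}\le\frac{(s^2-\mu^2)^{3/2}}{s^2}.
\end{equation}

\begin{lemma}\label{wkb}
Let $w>0$ be smooth, with $w(-\infty)=0$, and let $p=w'/(2w)$ be non-negative and non-increasing. If $x_1<x_2$ and $Q(x_1)>0$, then every real solution satisfies
$$-\frac{2\sin^2\psi(x_1)+1}{4t(x_1)}\le(\psi-t)(x_2)-(\psi-t)(x_1)\le\frac{\cos^2\psi(x_1)}{2t(x_1)}.$$
\end{lemma}

{\it Proof.} The function $g=\frac p2(Q^{-1/2}+\nu^2Q^{-3/2})$ is non-negative and non-increasing. Moreover,
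$$p(x)t(x)\le\int_{-\infty}^xp\sqrt{Q_+}=\Theta_\nu\big(k\sqrt{w(x)}\big),$$
so (\ref{Th}) gives $g\le1/(2t)$. By (\ref{psi}),
$$\frac d{dt}\Big(\psi-t+\frac g2\cos2\psi\Big)=\frac12\frac{dg}{dt}\cos2\psi-g^2\sin^22\psi.$$
Between $x_1$ and $x_2$ the integral of the first term is at most $(g(x_1)-g(x_2))/2$ in modulus. That of the second lies in $[-1/(4t(x_1)),0]$. Hence the increment of $\psi-t$ lies between $-g(x_1)\sin^2\psi(x_1)-1/(4t(x_1))$ and $g(x_1)\cos^2\psi(x_1)$.
\eproof

Write the Bessel functions as $J_\mu=A_\mu\sin\alpha_\mu$, $Y_\mu=-A_\mu\cos\alpha_\mu$, with $A_\mu>0$ and $\alpha_\mu(0+)=0$. Then $\alpha_\mu'=2/(\pi sA_\mu^2)$. We use two known facts. The first is $\sqrt{s^2-\mu^2}\,A_\mu(s)^2\le2/\pi$ for $s>\mu$, see \cite[\S13.74]{W}. It gives $\alpha_\mu'\ge\Theta_\mu'$. The second is \cite[Theorem 1.4]{FLPS}: for all $s>\mu\ge0$,
$$-\frac{3s^2+2\mu^2}{24(s^2-\mu^2)^{3/2}}<\alpha_\mu(s)-\Theta_\mu(s)-\frac\pi4<0.$$
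Together with (\ref{Th}) they yield
\begin{equation}\label{bessel}
\Theta_\mu\le\alpha_\mu\le\Theta_\mu+\frac\pi4\quad(s>0),\qquad
-\frac5{24\,\Theta_\mu}<\alpha_\mu-\Theta_\mu-\frac\pi4<0\quad(s>\mu).
\end{equation}

Let now $w$ be a positive multiple of $e^{2px}$ on ${\bf R}$, with $p>0$ constant. In the variable $s=k\sqrt w/p$, (\ref{ode}) is Bessel's equation of order $\mu=\nu/p$, and $t=\Theta_\mu(s)$. A real solution with a chosen angle can be written as
$$y=CA_\mu(s)\sin(\alpha_\mu(s)+\sigma),\qquad C>0,$$
where $\sigma$ is fixed by requiring that $\alpha_\mu+\sigma$ equal the angle at the zeros of $y$. We call $\sigma$ the {\it shift} of the solution. The solution $J_\mu(s)$ has shift 0, and a larger angle at a given point means a larger shift. Looking at the zeros of $y$ and using Lemma \ref{wkb}, we see that $\psi-t\to\pi/4+\sigma$ as $x\to+\infty$. Letting $x_2\to+\infty$ in that lemma we obtain, wherever $t>0$,
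\begin{equation}\label{shift}
-\frac{\cos^2\psi}{2t}\le\psi-t-\frac\pi4-\sigma\le\frac{2\sin^2\psi+1}{4t}.
\end{equation}
Finally, with $H_\mu=J_\mu+iY_\mu$ we have
\begin{equation}\label{logder}
\frac{y'}y={\rm Re}\,\Lambda+\im\Lambda\,\cot(\alpha_\mu+\sigma),\qquad\Lambda=ps\frac{H_\mu'(s)}{H_\mu(s)},\quad\im\Lambda>0.
\end{equation}
For $\mu\in\{0,\frac14,\frac12,\dots\}$,
\begin{equation}\label{Lambda}
|\Lambda|\le Cp(1+\mu+s)
\end{equation}
with an absolute constant $C$. For $\mu\ge\frac12$ this follows from $sH_\mu'=sH_{\mu-1}-\mu H_\mu$ and the inequality $|H_{\mu-1}|\le|H_\mu|$, a consequence of Nicholson's formula \cite[\S13.73]{W}. For $\mu=0,\frac14$ it follows from the behaviour of $H_\mu$ at $0$ and at infinity.

\section{Proof of Theorem \ref{T1}}

Let $n$ be given by (\ref{lip}). Put $L=\log(1/\varepsilon)$ and $\widetilde w(x)=e^{4x+2L}$. Then
$$w_2(x)=\left\{\begin{array}{ll}
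w_1(x),&x\le-L,\\
\widetilde w(x),&-L\le x\le-L/2,\\
\widetilde w(-L-x),&-L/2\le x\le0.
\end{array}\right.$$
For $0<b<1$, both sets $\{w_i>b^2\}$ have length $\log(1/b)$. Thus $w_1$ is the increasing rearrangement of $w_2$, and Lemma \ref{neg} applies. It remains to exclude the non-real zeros of $D_\nu$.

Put $\mu=\nu/2$ and $\kappa=\varepsilon k$. For the weight $\widetilde w$ we have $p=2$, and the variable $s$ runs from $\kappa/2$ to $k/2$ as $x$ runs from $-L$ to $-L/2$. Set $\alpha_*=\alpha_\mu(\kappa/2)$. Let $\sigma_*$ be the shift of the solution for the weight $\widetilde w$ which coincides with $y_2$ on $[-L,-L/2]$. Both numbers depend only on $\nu$ and $\kappa$. The next lemma is the key estimate; its point is that $3/2<\pi/2$.

\begin{lemma}\label{key}
For all $\nu\ge0$ and $\kappa>0$ we have $\sigma_*\ge0$ and $|\sigma_*-\alpha_*+\pi/4|\le3/2$.
\end{lemma}

{\it Proof.} Since $w_2\ge\widetilde w$ on $(-\infty,-L]$, Sturm's comparison with $J_\mu(s)$ gives $\sigma_*\ge0$. Let $T=\Theta_\nu(\kappa)$. At $x=-L$ the action is $T$ for the weight $w_1$ and $T/2$ for the weight $\widetilde w$.

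Case 1. $T\ge6/5$. We apply (\ref{shift}) to $y_2$ at $x=-L$ twice: with the weight $w_1$ and shift 0, and with the weight $\widetilde w$ and shift $\sigma_*$. The angle $\psi$ is the same both times. Subtracting, we find
$$-\frac3{2T}\le\sigma_*-\frac T2\le\frac5{4T}.$$
By (\ref{bessel}), $-5/(12T)\le\alpha_*-T/2-\pi/4\le0$. Hence $|\sigma_*-\alpha_*+\pi/4|\le5/(3T)<3/2$.

Case 2. $T\le6/5$. By (\ref{bessel}), $\sigma_*-\alpha_*+\pi/4\ge-T/2$, which gives the lower bound. For the upper bound, continue $y_2$ from $(-\infty,-L]$ to ${\bf R}$ as a solution $y$ for the weight $\max\{w_1,\widetilde w\}$. Let $t$ be the action for this weight and $t_0$ its value at the first zero of $y$. We claim that
\begin{equation}\label{t0}
t_0\ge1.85.
\end{equation}
Since $Q$ is convex and increasing, $t\ge\frac23Q^{3/2}/Q'$, that is, $g\ge1/(6t)$. By (\ref{psi}), the function $v=-\cot\psi$ satisfies $dv/dt=1+v^2-2gv$, and it tends to $+\infty$ as $t\uparrow t_0$. Let $f(t)=t^{1/3}J_{-1/3}(t)$, let $j_*$ be its first positive zero, and put $v_0=-f'/f$. On $(0,j_*)$ we have $v_0>0$ and $dv_0/dt=1+v_0^2-v_0/(3t)$. Consequently
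$$\frac d{dt}(v_0-v)\ge(v_0+v-2g)(v_0-v).$$
For small $t>0$ we have $v<v_0$. Indeed, if $\nu>0$, then $y$ and $y'$ are positive at the turning point, so $v<0$. If $\nu=0$, then $v=J_1(t)/J_0(t)\sim t/2$, while $v_0\sim3t/4$. Therefore $v<v_0$ as long as both are defined, and so $t_0\ge j_*$. Rayleigh's formula \cite[\S15.51]{W} says that the inverse fourth powers of the positive zeros of $J_\gamma$ have sum $1/(16(\gamma+1)^2(\gamma+2))$. Hence $j_*^4>320/27>1.85^4$, which proves (\ref{t0}).

As $t_0>T$, the first zero lies to the right of $-L$. There $\Theta_\mu(s)=t_0-T/2\ge5/4$ and $\alpha_\mu(s)+\sigma_*=\pi$. By (\ref{bessel}), $\alpha_\mu(s)\ge t_0-T/2+\pi/4-1/6$ and $\alpha_*\ge T/2$. Thus
$$\sigma_*-\alpha_*+\pi/4\le\pi-t_0+1/6<3/2.$$
\eproof

In the rest of this section $k>\nu$, and all angles are taken with $\rho=\sqrt{k^2-\nu^2}$. For $|\beta|\le\pi/2$, let $\sigma(\beta)$ be the shift of the solution for the weight $\widetilde w$ whose angle at $x=-L$ is $\beta$.

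\begin{lemma}\label{deep}
For every $\delta>0$ there is $\gamma>0$ such that $|\sigma_*|$, $|\sigma(0)|$, $|\sigma(\pi/2)|\le\delta$ whenever $\nu\in\{0,\frac12,1,\dots\}$ and $\kappa\le\gamma(1+\nu)$.
\end{lemma}

{\it Proof.} Note that $\sigma(0)=-\alpha_*$. Let first $\nu\ge\frac12$. Taking $\gamma\le\frac14$ we have $\kappa<\nu$, so the angles of $y_2$ and of $J_\mu(s)$ at $x=-L$ lie in $(0,\pi/2)$. Hence $0\le\sigma_*\le\sigma(\pi/2)<\pi$ and $0<\alpha_*<\pi/2$. Moreover,
$$\tan\alpha_*=-\frac{J_\mu}{Y_\mu}(\kappa/2),\qquad\tan\sigma(\pi/2)=\frac{J_\mu'}{Y_\mu'}(\kappa/2).$$
Both quotients are positive and increasing on $(0,\mu)$, by the Wronskian relation and Bessel's equation. For fixed $\mu$ they tend to 0 as $\kappa\to0$. By Debye's expansions \cite[\S8.4]{W}, their values at $\mu/2$ tend to 0 as $\mu\to\infty$. Since $\kappa/2\le\mu/2$ when $\nu\ge1$, the assertion follows for $\nu\ge\frac12$.

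Let $\nu=0$ and $\kappa\to0$. Then $\alpha_*\to0$. The angle of $J_0(s)$ at $-L$ exceeds $\pi/2$, so $-\alpha_*\le\sigma(\pi/2)\le0$. Finally, $h:=y_2'(-L)/y_2(-L)=O(\kappa^2)$, and therefore
$$\tan\sigma_*=\frac{\kappa J_0'(\kappa/2)-hJ_0(\kappa/2)}{\kappa Y_0'(\kappa/2)-hY_0(\kappa/2)}=O(\kappa^2).$$
Since $0\le\sigma_*\le\alpha_*+3/2-\pi/4$ by Lemma \ref{key}, we get $\sigma_*\to0$.
\eproof

Let $\psi_*$ and $\psi_\beta$ be the angles at $x=-L/2$ of the solutions with shifts $\sigma_*$ and $\sigma(\beta)$. At this point $Q=\rho^2$, so these two angles satisfy (\ref{shift}) with $t=\Theta/2$, where $\Theta:=\Theta_\nu(k)$. The angle $\varphi_1$ satisfies (\ref{shift}) with $t=\Theta$ and $\sigma=0$.

If $\theta$ is the angle of the solution with shift $\sigma(\beta)$, then $\pi j-\theta(-L-x)$ solves (\ref{pruefer}) for the weight $w_2$ on $[-L/2,0]$. Two solutions of (\ref{pruefer}) cannot cross. Hence, for every integer $j$,
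\begin{equation}\label{glue}
\varphi_2-(\pi j-\beta)\quad\mbox{and}\quad\psi_*+\psi_\beta-\pi j\quad\mbox{have the same sign.}
\end{equation}

Fix $\eta=1/100$ and $\delta=1/250$, and let $K\ge2$ be a large constant to be chosen below. For $j\ge2$ define $k_j^-$ by
$$\Theta_\nu(k_j^-)=\pi j-3\pi/4+\eta.$$
For $j\ge1$ define $k_j^+$ by $\Theta_\nu(k_j^+)=\pi j-\pi/4$ if the solution of this equation is at most $K(1+\nu)$. Otherwise define it by $\Theta_\nu(k_j^+)=\pi j+\pi/4-\eta$, in which case $k_j^+>K(1+\nu)$. Then $k_1^+<k_2^-<k_2^+<\cdots$. We will verify (\ref{Cm}) and (\ref{Cp}) at $\lambda_j^\pm=(k_j^\pm)^2$ with $e_j=0$.

\medskip
Case 1. $k=k_j^\pm>K(1+\nu)$. Here $\Theta\ge k-\pi\nu/2\ge K$ and $\rho\ge k/2$. Let $o(1)$ denote quantities which tend to 0 as $K\to\infty$ and $\varepsilon\to0$, uniformly in $\nu$ and $j$. Take $\beta=\pi/2-\eta/2$ at $k_j^-$ and $\beta=-\pi/2+\eta/2$ at $k_j^+$.

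At $x=-L$ the solution with shift $\sigma(\beta)$ has $y'/y=\rho\cot\beta$, while $|\Lambda|\le C(1+\nu+\kappa)=o(1)\rho$ by (\ref{Lambda}). By (\ref{logder}), $\cot(\alpha_*+\sigma(\beta))$ is large and has the sign of $\beta$. The number $\alpha_*+\sigma(\beta)$ lies in $(-\pi,\pi)$ and also has the sign of $\beta$. Hence $\sigma(\beta)=-\alpha_*+o(1)$. Now (\ref{shift}) and Lemma \ref{key} give
$$\varphi_1=\Theta+\frac\pi4+o(1),\qquad\Big|\psi_*+\psi_\beta-\Theta-\frac\pi4\Big|\le\frac32+o(1).$$
At $k_j^\pm$ we have $\Theta+\pi/4=\pi j\pm(\pi/2-\eta)$, and $\pi/2-\eta>3/2$. We fix $K$ so large, and take $\varepsilon$ so small, that the errors $o(1)$ are less than $\eta/2$. Then (\ref{glue}) yields
$$\varphi_2<\pi j-\frac\pi2+\frac\eta2<\varphi_1\quad\mbox{at }k_j^-,\qquad
\varphi_1<\pi j+\frac\pi2-\frac\eta2<\varphi_2\quad\mbox{at }k_j^+.$$

Case 2. $k=k_j^\pm\le K(1+\nu)$. We decrease $\varepsilon$ so that $\varepsilon K\le\gamma$. Then Lemma \ref{deep} applies with our $\delta$.

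Let $k=k_j^-$, $j\ge2$. By (\ref{shift}),
$$\varphi_1-(\pi j-\pi/2)\ge\eta-\frac{\cos^2\varphi_1}{2\Theta}\ge\eta-\frac{|\varphi_1-(\pi j-\pi/2)|}{2\Theta}.$$
As $2\Theta>1$, this forces $\varphi_1>\pi j-\pi/2$. Since $\Theta/2\ge5\pi/8$, (\ref{shift}) also gives
$$\psi_*,\ \psi_{\pi/2}\le\frac{\pi j}2-\frac\pi8+\frac\eta2+\delta+\frac6{5\pi}<\frac{\pi j}2,$$
because $\pi/8-6/(5\pi)>0.01$. By (\ref{glue}), $\varphi_2<\pi j-\pi/2<\varphi_1$.

Let $k=k_j^+$, $j\ge1$. By (\ref{bessel}), $\alpha_\nu(k)<\Theta+\pi/4=\pi j$, so $\varphi_1<\pi j$. Each of the two angles $\psi=\psi_*,\psi_0$ satisfies
$$\psi-\frac{\pi j}2\ge\frac\pi8-\delta-\frac{\cos^2\psi}\Theta.$$
If $j\ge2$, then $\Theta\ge7\pi/4$ and the right-hand side is positive. If $j=1$, we use $\cos^2\psi\le|\psi-\pi/2|$ and $\Theta>1$. In both cases $\psi>\pi j/2$. By (\ref{glue}), $\varphi_1<\pi j<\varphi_2$.

\medskip
Thus, for $\varepsilon$ below a constant independent of $\nu$, (\ref{Cm}) holds for $j\ge2$ and (\ref{Cp}) holds for $j\ge1$. To apply Proposition \ref{crit} with $j_0=2$ we need ${\cal E}(\lambda_2^-)\ge3$. Since $G(\lambda_1^+)<0$, it suffices to show that $Z(\lambda_1^+)\ge2$. Recall that $D_\nu(0)=0$. If $G(\lambda_1^+)\le-1$, there is a second zero at a point where $G=-1$. If $-1<G(\lambda_1^+)<0$, then $D_\nu(\lambda_1^+)>0$. As $D_\nu>0$ on $(-\infty,0)$ by Lemma \ref{neg}, the number $Z(\lambda_1^+)$ is even, hence at least 2. So no $D_\nu$ has a non-real or a negative zero.
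\eproof

\section{The exceptional smooth indices}

In this section we prove Theorem \ref{T3} and the first assertion of Theorem \ref{T2}. For any index put
$$S_i(k,\nu)=\int_{-\infty}^0\sqrt{(k^2w_i-\nu^2)_+}\,dx,\qquad T_i(b)=\int_{w_i>b^2}\frac{w_i\,dx}{\sqrt{w_i-b^2}}.$$
When $w_i-b^2$ has a single zero, which is simple and lies in $x<0$, we have $\partial_kS_i=T_i(b)$ at $\nu/k=b$. For the first medium $S_1=\Theta_\nu(k)$ and $T_1(b)=\sqrt{1-b^2}$.

Let $n=n_a$ and $b_0=\sin\vartheta$. By (\ref{theta}), $\pi ab_0/2=\vartheta\sin\vartheta+\cos\vartheta$. The right-hand side increases from 1 to $\pi/2$ on $(0,\pi/2)$, so
\begin{equation}\label{b0}
a<1/b_0<\pi a/2.
\end{equation}

\begin{lemma}\label{lens}
The function $n_a$ is analytic in $r^2\in[0,1]$, with $n_a(1)=b_0^2$ and $0<n_a<4/a^2$. The function $p=w_2'/(2w_2)$ is decreasing and has a bounded derivative, and $p(0)=0$, $p'(0)<0$, $p(-\infty)=1$. Moreover,
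\begin{equation}\label{T}
T_2(b)=a^{-1}\sqrt{1-b^2},\qquad0\le b<b_0,
\end{equation}
\begin{equation}\label{res}
S_1+\frac\pi4=a\Big(S_2+\frac\pi4\Big)+\frac\pi4(a-1)(2\nu-1),\qquad k\ge\nu/b_0.
\end{equation}
\end{lemma}

{\it Proof.} By (\ref{theta}), $\frac2{\pi a}(1+\vartheta\tan\vartheta)=\tan\vartheta$. Hence (\ref{na}) gives $r^2=(\tan\vartheta-\tau)h(\tau)$, with $h$ analytic and positive on $[0,\tan\vartheta]$, and $d(r^2)/d\tau\ne0$ on this interval. This proves that $n_a$ is analytic in $r^2$ and positive. The same identity shows that $r^{-2}\le(1+v)/(1-v)$, where $v=\tau\cot\vartheta$. Thus $n_a\le b_0^2(1+v)^2<4/a^2$.

From (\ref{na}) we find
\begin{equation}\label{p}
dx=-\frac{2\cos^2\vartheta}{\pi a}\,\frac{1+\tau\arctan\tau}{w_2}\,d\tau,\qquad p=\frac{\pi a}2\Big(\frac1\tau+\arctan\tau\Big)^{-1},
\end{equation}
and the properties of $p$ follow. With $c^2=(b_0^2-b^2)/\cos^2\vartheta$, an integration by parts gives
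\begin{align*}
T_2(b)&=\frac{2\cos\vartheta}{\pi a}\int_0^c\frac{1+\tau\arctan\tau}{\sqrt{c^2-\tau^2}}\,d\tau\\
&=\frac{2\cos\vartheta}{\pi a}\Big(\frac\pi2+\int_0^c\frac{\sqrt{c^2-\tau^2}}{1+\tau^2}\,d\tau\Big)=\frac{\cos\vartheta}a\sqrt{1+c^2},
\end{align*}
which is (\ref{T}). Hence $S_1-aS_2$ does not depend on $k\ge\nu/b_0$. At $k=\nu/b_0$ we have $S_2=0$ and $S_1=\nu(\cot\vartheta+\vartheta-\pi/2)=\pi\nu(a-1)/2$. This proves (\ref{res}).
\eproof

By (\ref{b0}) we can fix a small $\delta>0$ such that
$$a\delta<\delta':=\arctan(b_0^{-1}\tan\delta).$$
For $j\ge1$ define $k_j^\pm>\nu/b_0$ by $S_2(k_j^\pm,\nu)+\pi/4=\pi j\pm\delta$. As before, angles are taken with $\rho=\sqrt{k^2-\nu^2}$. Note that $\rho\ge k\cos\vartheta$.

\begin{lemma}\label{unif}
At $k=k_j^\pm$ we have $\pm(\varphi_2-\pi j)\ge\delta'-o(1)$ as $k\to\infty$, uniformly in $j\ge1$ and $\nu\in\{0,\frac12,1,\dots\}$.
\end{lemma}

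{\it Proof.} It suffices to consider a sequence of pairs $(\nu,j)$ along which $k\to\infty$, and each of $\nu$, $j$ is either constant or tends to infinity. We pass to subsequences freely.

Case 1. $j\to\infty$. We claim that the angle $\psi$ of $y_2$ satisfies
\begin{equation}\label{claim}
\psi(0)=S_2+\pi/4+o(1)=\pi j\pm\delta+o(1).
\end{equation}
This suffices, because $\varphi_2$ and $\psi(0)$ lie in the same quadrant, $\tan\varphi_2=\rho Q(0)^{-1/2}\tan\psi(0)$, and $\rho Q(0)^{-1/2}\ge1/b_0$.

Fix $t_1>0$. By Lemma \ref{wkb}, $\psi-t$ changes by $O(1/t_1)$ between the point where $t=t_1$ and $x=0$. So it is enough to show that the value of $\psi-t$ at $t=t_1$ has a limit along the sequence, and that this limit tends to $\pi/4$ as $t_1\to\infty$.

If $\nu$ is constant, then $k^2w_2(\xi-\log k)$ tends to $n(0)e^{2\xi}$ and is bounded by $Ce^{2\xi}$. By the Volterra equation for $y_2$, a positive multiple of $y_2(\xi-\log k)$ converges to $J_\nu(\sqrt{n(0)}\,e^\xi)$, together with its derivative and its angle. We conclude by (\ref{shift}).

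If $\nu\to\infty$, let $x_*$ be the zero of $Q$ and let $p_*=p(x_*)$. Then $Q(x)=\nu^2\big(\exp(2\int_{x_*}^xp)-1\big)$, and $p$ is comparable to $\min\{1,|x|\}$. When $|x_*|\le1$ we have $S_2\le|x_*|\sqrt{Q(0)}\le C\nu p_*^2$. Therefore $\nu p_*^2\to\infty$ in all cases, and $\ell=(2\nu^2p_*)^{-1/3}$ satisfies $\ell=o(p_*)$. As $p'$ is bounded, $\ell^2Q(x_*+\ell\xi)\to\xi$ locally uniformly on ${\bf R}$.

Normalize $y_2(x_*+\ell\xi)$ so that its Cauchy data at $\xi=0$ have length one. It converges in $C^1_{\rm loc}$ to a non-zero solution of $Y''+\xi Y=0$. This solution is non-negative and non-decreasing for $\xi\le0$, because $y_2$ is so for $x\le x_*$. Hence it is a positive multiple of ${\rm Ai}(-\xi)$. For the Airy function $\psi-t\to\pi/4$ as $t\to\infty$, and (\ref{claim}) follows.

Case 2. $j$ is constant. Since $S_2(k,\nu)=kS_2(1,\nu/k)$, we have $\nu/k\to b_0$, and the zero of $Q$ tends to 0. Write $w_2=b_0^2(1-c^2x^2+O(x^3))$, where $c^2=-p'(0)$, and put $\ell=(ckb_0)^{-1/2}$. Then $S_2=\frac\pi4\ell^2Q(0)(1+o(1))$. Consequently, locally uniformly in $\xi\le0$,
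$$\ell^2Q(\ell\xi)\to E-\xi^2,\qquad E=4j-1\pm4\delta/\pi.$$
As in Case 1, a positive multiple of $y_2(\ell\xi)$ converges to a non-zero solution of $Y''+(E-\xi^2)Y=0$ which is bounded for $\xi\le0$. The Dirichlet eigenvalues of the harmonic oscillator on the half-line are $3,7,11,\dots$. Hence $Y(0)\ne0$, and the number of zeros of $Y$ in $\xi<0$ is $j$ for the sign $+$ and $j-1$ for the sign $-$. The same is eventually true of $y_2$, and $y_2'(0)/y_2(0)=O(1/\ell)=o(\rho)$. Thus $\varphi_2\to\pi j\pm\pi/2$.
\eproof

Let now $a=2m+1$ with $m(d-1)$ even. Then $m(\nu-\frac12)=m(l+\frac{d-3}2)$ is an integer, and so is
$$e_j=(a-1)j+m\big(\nu-\tfrac12\big).$$
Since $\nu/k\le b_0<1$, we have $S_1\ge ck$. By (\ref{shift}) and (\ref{res}),
$$\varphi_1-\pi e_j=\pi j\pm a\delta+O(1/k)\qquad\mbox{at }k=k_j^\pm.$$
Recall that $a\delta<\delta'<\pi/2$. By Lemma \ref{unif} there is a constant $k_0$, depending only on $m$, such that (\ref{Cm}) and (\ref{Cp}) hold at $\lambda_j^\pm=(k_j^\pm)^2$ whenever $k_j^-\ge k_0$.

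If $\nu\ge b_0k_0$, this covers all $j\ge1$, and $D_\nu$ has no non-real zeros by Proposition \ref{crit}. For each of the finitely many remaining values of $\nu$ it covers all large $j$, so $D_\nu$ has finitely many non-real zeros. There are no remaining values when $d/2-1\ge b_0k_0$. Since $n_a<1$, Lemma \ref{neg} excludes negative zeros. This proves Theorem \ref{T3} and the first assertion of Theorem \ref{T2}.
\eproof

\section{Non-real eigenvalues of the other smooth indices}

Let $n$ be as in Theorem \ref{T2}, and suppose that (\ref{lower}) fails for every $c>0$. We will show that $n$ is one of the exceptional indices.

Let $b_1$ be the largest number not exceeding $\min\{1,\sqrt{n(1)}\}$ such that $w_2$ has no critical value below $b_1^2$. Since $w_2'>0$ near $-\infty$, we have $b_1>0$. For $0<b<b_1$ the function $w_2-b^2$ has exactly one zero, and this zero is simple. In particular $T_2$ is smooth on $(0,b_1)$. For such $b$ put
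$$\rho_i=\sqrt{w_i(0)-b^2},\qquad{\cal R}=\frac{\rho_1+\rho_2}{\rho_1-\rho_2},$$
so that $|{\cal R}|>1$. Given $\theta=(\theta_1,\theta_2)\in({\bf R}/\pi{\bf Z})^2$, define
$$P_\theta(\zeta)=1-uv+{\cal R}(u-v),\qquad u=e^{2i(\theta_1+T_1(b)\zeta)},\quad v=e^{2i(\theta_2+T_2(b)\zeta)}.$$

\begin{lemma}\label{limit}
Fix $b\in(0,b_1)$ and a closed set ${\cal K}\subset({\bf R}/\pi{\bf Z})^2$. Suppose that $P_\theta$ has a zero in $\im\zeta>0$ for every $\theta\in{\cal K}$. Then there is $C>0$ such that, whenever
$$k\ge C,\qquad|\nu/k-b|\le1/C,\qquad(S_1+\pi/4,\,S_2+\pi/4)\in{\cal K}\pmod\pi,$$
the function $D_\nu$ has a zero $(k+\zeta)^2$ with $|\zeta|\le C$ and $\im\zeta\ge1/C$.
\end{lemma}

{\it Proof.} If not, take a sequence of counterexamples with $C\to\infty$. We may assume that $(S_1+\pi/4,S_2+\pi/4)$ converges modulo $\pi$ to some $\theta\in{\cal K}$. Consider
$$F_i(\zeta)=\frac{y_i'+ik\rho_iy_i}{y_i'-ik\rho_iy_i}\,\Big|_{x=0,\ \lambda=(k+\zeta)^2}.$$
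By (\ref{green}), for $\im\zeta\ge0$ and $|\zeta|<k$ the denominator does not vanish and $|F_i|\le1$.

For bounded real $\zeta$, the connection formula at a simple turning point \cite[Chapter 11]{O} shows that the $k\rho_i$-angle of $y_i$ at $x=0$ equals
$$S_i(k+\zeta,\nu)+\pi/4+o(1)=S_i(k,\nu)+\pi/4+T_i(b)\zeta+o(1).$$
Thus $F_1\to u$ and $F_2\to v$ locally uniformly on ${\bf R}$. By the two-constants theorem the convergence is locally uniform in $\im\zeta>0$ as well. There $D_\nu((k+\zeta)^2)$ is a non-vanishing multiple of
$$\rho_1(1+F_1)(1-F_2)-\rho_2(1-F_1)(1+F_2),$$
which converges to $(\rho_1-\rho_2)P_\theta\not\equiv0$. Hurwitz's theorem gives a contradiction.
\eproof

We use the lemma in the following way. Suppose that, for all $l$ in some arithmetic progression, the values of $k$ satisfying the last condition of the lemma have uniformly bounded gaps in a range $|\nu/k-b|\le\mbox{const}$. Then there are at least $cR$ values of $l$ comparable to $R$, each of which gives at least $cR$ zeros with $|\lambda|\le R^2$ and $|\im\sqrt\lambda|\ge c$. The space of spherical harmonics of such a degree has dimension at least $cR^{d-2}$. So (\ref{lower}) holds, contrary to our assumption.

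\medskip
Step 1. {\it The ratio $T_1/T_2$ is a rational constant on $(0,b_1)$.} By continuity it suffices to show that it is rational at each $b$. Suppose that it is irrational at some $b$. Exchanging $u$ and $v$ and changing the sign of ${\cal R}$ if necessary, we may assume in this step that $T_1(b)>T_2(b)$.

Choose $\zeta$ with $|v|=1/|{\cal R}|$. Then $\im\zeta>0$ and $|u|<1/|{\cal R}|$. The equation $P_\theta(\zeta)=0$ reads
$$u=-\frac{1-{\cal R}v}{{\cal R}-v}.$$
On the circle $|v|=1/|{\cal R}|$ the modulus of the right-hand side takes the values $0$ and $2|{\cal R}|/({\cal R}^2+1)>1/|{\cal R}|$. Hence $P_\theta(\zeta)=0$ for some $\theta$. By Kronecker's theorem this $P_\theta$ is a limit of real translates of any given $P_{\theta'}$. By Hurwitz's theorem, every $P_{\theta'}$ therefore has a zero in $\im\zeta>0$. Lemma \ref{limit}, with ${\cal K}$ the whole torus, gives (\ref{lower}). We conclude that, for some rational $a>0$,
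\begin{equation}\label{Ta}
T_2(b)=a^{-1}\sqrt{1-b^2},\qquad0<b<b_1.
\end{equation}

Step 2. {\it We have $a>1$ and $n=n_a$.} Let $x_1$ be the limit of the zero of $w_2-b^2$ as $b\uparrow b_1$. Then $w_2$ increases on $(-\infty,x_1]$, $w_2(x_1)=b_1^2$, and $w_2\ge b_1^2$ on $[x_1,0]$.

Suppose that $x_1<0$. By Fatou's lemma and (\ref{Ta}),
$$0<\int_{x_1}^0\frac{w_2\,dx}{\sqrt{w_2-b_1^2}}\le a^{-1}\sqrt{1-b_1^2}.$$
Hence $b_1<1$, and all zeros of $w_2-b_1^2$ are simple. So $b_1^2$ is not a critical value, and the definition of $b_1$ forces $b_1^2=n(1)=w_2(0)$. The zeros are therefore exactly $x_1$ and $0$.

Split the integral $T_2$ by a smooth cut-off. The part near the simple turning point $x_1$ is smooth in $b$ up to $b_1$. The derivative of the other part with respect to $b^2$ has the form $\frac12\int\chi w_2(w_2-b^2)^{-3/2}dx$, where $\chi\ge0$ and $\chi=1$ near $0$. It tends to $+\infty$ as $b\uparrow b_1$, which contradicts (\ref{Ta}).

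Thus $x_1=0$. So $w_2$ is increasing and $n(1)=b_1^2$, which is less than 1 by (\ref{contrast}). Write $b_1=\sin\vartheta$ with $0<\vartheta<\pi/2$. The formulas (\ref{na}) define an increasing weight for these $a$ and $\vartheta$, whether or not (\ref{theta}) holds. The proofs of (\ref{p}) and (\ref{T}) do not use (\ref{theta}), so this weight has the same function $T_2$ as ours.

Now $T_2(b)=\int_{U>b^2}(U-b^2)^{-1/2}\,d\omega(U)$, where $\omega$ is the image of the measure $w_2\,dx$ under $w_2$. The Abel transform is injective, and $\omega$ determines an increasing weight. Hence the two weights coincide. Since $n$ is smooth and positive at the centre, $p(-\infty)=1$. By (\ref{p}) this is the equation (\ref{theta}). Therefore $a>1$, $n=n_a$ and $b_1=b_0$.

\medskip
Step 3. {\it We have $a=2m+1$ with $m(d-1)$ even.} Write $a=q_1/q_2$ in lowest terms. By (\ref{res}), at the points where $S_2+\pi/4=\pi j$ we have
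$$S_1+\frac\pi4=\pi aj+\frac\pi4(a-1)(2l+d-3).$$
Modulo $\pi$ this depends only on the residues of $j$ and $l$ modulo $2q_2$. Its values form a coset of the finite group generated by $\pi a$ and $\pi(a-1)/2$.

If this group is non-trivial, the coset meets $[\pi/4,3\pi/4]$. If it is trivial, then $a=2m+1$ for an integer $m\ge1$, and the only value is $\pi m(d-3)/2$. This equals $\pi/2$ modulo $\pi$ when $m(d-1)$ is odd. Hence, unless $n$ is exceptional, some value $\theta_1\in[\pi/4,3\pi/4]$ is taken for all $j$ and $l$ in suitable arithmetic progressions. For fixed $l$ the corresponding values of $k$ have bounded gaps, by (\ref{T}). In view of Lemma \ref{limit}, it remains to find $b$ such that $P_{(\theta_1,0)}$ has a zero in $\im\zeta>0$.

Put $z=\rho_1/\rho_2$. As $b\to0$ we have $z\to1/b_0$, so by (\ref{b0}) we can fix $b$ with $a<z<2a$. In the variable $s=T_2(b)\zeta$, the function $P_{(\theta_1,0)}$ is a non-vanishing multiple of
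\begin{equation}\label{trig}
z\cos(as+\theta_1)\sin s-\sin(as+\theta_1)\cos s.
\end{equation}
It is also a polynomial of degree $q_1+q_2$ in $e^{2is/q_2}$ with constant term 1. So it has $q_1+q_2$ zeros modulo $\pi q_2$, and they are symmetric with respect to the real axis. We show that fewer than $q_1+q_2$ of them are real.

Let $\Phi(s)=\arctan(z\tan s)$ be the continuous branch with $\Phi(0)=0$, and set $h(s)=as+\theta_1-\Phi(s)$. On the real axis (\ref{trig}) is a non-vanishing multiple of $\sin h$. We have
$$h(s+\pi q_2)=h(s)+\pi(q_1-q_2),\qquad h'(s)=a-\frac z{\cos^2s+z^2\sin^2s}.$$
Since $1<a<z$, there is $s_0\in(0,\pi/2)$ such that $h$ decreases on the intervals $[\pi j-s_0,\pi j+s_0]$ and increases between them. The zeros of $h'$ are simple.

We have $0<as_0<\Phi(s_0)<\pi/2$ and $\tan\Phi(s_0)\le2a\tan s_0\le2\tan(as_0)$. Therefore
$$\Phi(s_0)-as_0\le\max_{y>0}\,(\arctan2y-\arctan y)<\pi/4.$$
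So on each interval of decrease $h$ takes a value in $\pi{\bf Z}$ at most once. On $[-s_0,s_0]$ it takes none, because there $|h-\theta_1|<\pi/4$.

Count the points where $h\in\pi{\bf Z}$ in the closed intervals of monotonicity over one period. A common endpoint is counted twice, in agreement with its multiplicity as a zero. The count for the intervals of increase exceeds the count for the intervals of decrease by $q_1-q_2$. Thus the number of real zeros is at most
$$q_1-q_2+2(q_2-1)<q_1+q_2.$$
Hence there is a zero in $\im\zeta>0$, and the proof of Theorem \ref{T2} is complete.
\eproof

\end{document}
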